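# Gradings on the Albert algebra and on $\mathfrak f_4$ from a nine-dimensional quadratic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Draper–Martín classification of the nontoral diagonalizable subgroups of $F_4$, and hence of the eight nontoral gradings on the Albert algebra and the nine on $\mathfrak f_4$. A diagonalizable group either fixes a primitive idempotent or is isomorphic to $\mathbb Z_3^3$. Both cases are then settled by linear algebra in the natural module of $\mathrm{Spin}_9$.

## 1. Results and earlier work

Let $F$ be an algebraically closed field of characteristic $0$. Let $J$ be the Albert algebra over $F$, and put $L=\operatorname{Der}J=\mathfrak f_4$ and $G=\operatorname{Aut}J\cong\operatorname{Aut}L$.

A *quasitorus* is a closed diagonalizable subgroup $Q\subset G$. It is *toral* if it lies in a torus. We write its character group $X(Q)$ additively. The weight spaces $J_g$ and $L_g$, for $g\in X(Q)$, grade $J$ and $L$. Every grading by an abelian group generated by the support arises in this way, and it is called toral if $Q$ is.

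Two gradings are *equivalent* if an automorphism carries the components of one onto those of the other. A grading is *fine* if it has no proper refinement. It has *type* $1^a2^b\cdots$ if it has $a$ components of dimension $1$, $b$ of dimension $2$, and so on.

**Theorem 1.** *The conjugacy classes of nontoral quasitori of $G$ are represented by the following pairwise nonisomorphic groups, constructed below:*
$$A\cong F^\times\times\mathbb Z_2^3,\qquad B\cong\mathbb Z_2^5,\qquad C\cong\mathbb Z_3^3,$$
$$A_m\cong\mathbb Z_m\times\mathbb Z_2^3\quad(m\ge1),\qquad A'_m\cong\mathbb Z_{2m}\times\mathbb Z_2^2\quad(m\ge2\text{ even}).$$
*The groups $A_m$ and $A'_m$ lie in $A$. Up to conjugacy, the maximal quasitori are a maximal torus, $A$, $B$ and $C$.*

**Theorem 2.** *Up to equivalence there are exactly eight nontoral gradings on $J$ and nine on $L$. They are listed below. Each algebra has exactly four fine gradings: the Cartan grading and those defined by $A$, $B$ and $C$.*

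| Quasitorus | Universal group | Type on $J$ | Type on $L$ | $\dim L_0$ |
|---|---|---|---|---|
| $A$ | $\mathbb Z\times\mathbb Z_2^3$ | $1^{25}2^1$ | $1^{31}3^7$ | 1 |
| $B$ | $\mathbb Z_2^5$ | $1^{24}3^1$ | $1^{24}4^7$ | 0 |
| $C$ | $\mathbb Z_3^3$ | $1^{27}$ | $2^{26}$ | 0 |
| $A_1$ | $\mathbb Z_2^3$ | $3^76^1$ | $3^17^7$ | 3 |
| $A_2$ | $\mathbb Z_2^4$ | $1^72^84^1$ | $1^12^85^7$ | 1 |
| $A_3$ | $\mathbb Z_3\times\mathbb Z_2^3$ | $1^{21}2^3$ | $1^32^{14}3^7$ | 1 |
| $A_4$ | $\mathbb Z_4\times\mathbb Z_2^3$ | $1^{23}2^2$ | $1^{17}2^73^7$ | 1 |
| $A'_2$ | $\mathbb Z_4\times\mathbb Z_2^2$ | $1^62^93^1$ | $2^83^25^6$ | 3 |
| $A'_4$ | $\mathbb Z_8\times\mathbb Z_2^2$ (on $L$) | same grading as $A$ | $1^{19}2^63^7$ | 1 |

These are the main results of Draper and Martín [DM, Theorems 3–5 and §§5.2, 6], with two corrections to the lists in their preprint that are explained in §6.

**Earlier proofs.**

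- The proof in [DM] places $Q$ in the normalizer of a maximal torus and uses computer calculations in the Weyl group. Draper [D] later gave a computer-free proof for the fine gradings.
- Elduque and Kochetov [EK] classify all gradings in every characteristic other than $2$, a generality not attempted here. They divide into cases according to the identity component $J_0$, and work with gradings on the octonion and Okubo algebras.
- Elduque [E] recovers the fine gradings from gradings by root systems and Griess's results on elementary abelian subgroups.
- The most direct route to the maximal subgroups that I know is Yu's [Y], for the compact group. It uses Levi subgroups, Steinberg's connectedness theorem, the list of semisimple subgroups of maximal rank, and his earlier classification for the classical groups.

**What is new.** The contribution is the proof. It needs no root system or Weyl group of $F_4$, no Borel–Serre or Steinberg theorem, and no prior classification of subgroups, elements of finite order, or gradings on another algebra. One parity count produces the maximal torus, $A$ and $B$ together. The uniqueness of $C$ comes from the same quadratic space, without computing any structure constants. The argument treats all quasitori directly, not only the maximal ones.

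Several ingredients are borrowed. Starting from $J_0$, and proving that homogeneous elements are invertible when $J_0=F1$, follows [EK]. The link between abelian subgroups of spin groups and self-orthogonal codes is due to Wood [W]. Lemma 5 is a known property of Reed–Muller codes, and its dimension count also appears in [Y, Lemma 2.1]. The conjugation trick that ends the uniqueness proof in Proposition 4 is standard and is also used in [DM, §5]. Everything needed from these sources is proved here.

## 2. Classical facts

We use the following structure theory, none of which concerns gradings. See [Ja68, Ch. IX], [SV, Chs. 5 and 7], [KMRT, §§37–39] and, for $\operatorname{Aut}L$, [Ja62, Ch. IX].

**(J1)** The Jordan algebra $J$ has dimension $27$. Like every Jordan algebra, it is power-associative and satisfies
$$x^3y=3x^2(xy)-2x(x(xy)).\tag{1}$$
There are a $G$-invariant linear form $t$, with $t(1)=3$, and a $G$-invariant cubic form $n$ such that
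$$x^3-t(x)x^2+\tfrac12\big(t(x)^2-t(x^2)\big)x-n(x)1=0.\tag{2}$$
This cubic has the same roots as the minimal polynomial of $x$. The bilinear form $t(xy)$ is nondegenerate. An idempotent other than $0,1$ has trace $1$ or $2$, and it is *primitive* if its trace is $1$.

**(J2)** The group $G$ is connected and simple, of rank $4$ and dimension $52$, with Lie algebra $L$. The map $\operatorname{Ad}\colon G\to\operatorname{Aut}L$ is an isomorphism. The group $G$ is transitive on primitive idempotents. For such an idempotent $c$ put
$$V=V(c)=\{x: cx=0,\ t(x)=0\},\qquad S=S(c)=\{x: cx=x/2\}.$$
Then $\dim V=9$, and $v^2=q(v)(1-c)$ for a nondegenerate quadratic form $q$ on $V$. The stabilizer of $c$ is $\operatorname{Spin}(V)$. It acts naturally on $V$, and on $S$ by the $16$-dimensional spin representation. As modules for this group,
$$J=Fc\oplus F(1-c)\oplus V\oplus S,\qquad L\cong\Lambda^2V\oplus S.\tag{3}$$
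(For the second formula, $d\mapsto d(c)$ maps $L$ to $S$ with kernel $\mathfrak{so}(V)$, and $52=36+16$.)

**(J3)** A *frame* is a triple $c_1,c_2,c_3$ of orthogonal primitive idempotents. It gives the Peirce decomposition $J=\bigoplus Fc_i\oplus\bigoplus W_i$, where, for $\{i,j,k\}=\{1,2,3\}$,
$$W_i=S(c_j)\cap S(c_k),\qquad V(c_i)=F(c_j-c_k)\oplus W_i,\qquad S(c_i)=W_j\oplus W_k.$$
A vector $v\in V(c)$ with $q(v)=1$ gives the frame $c,\ (1-c\pm v)/2$.

**(J4)** The group $G$ consists of the invertible linear maps preserving $1$ and $n$. In Tits's model, $J=M_3(F)^3$, $1=(I,0,0)$, and
$$n(x,y,z)=\det x+\det y+\det z-\operatorname{tr}(xyz).$$

We view $\operatorname{Spin}(V)$ inside the even Clifford algebra, whose simple module is $S$. We need three elementary properties.

**(S1)** Let $(e_i)$ be an orthonormal family and $I$ a set of indices of even size. The product $e_I=\prod_{i\in I}e_i$, defined up to sign, lies in $\operatorname{Spin}(V)$. It negates the $e_i$ with $i\in I$ and fixes their orthogonal complement. We have
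$$e_Ie_{I'}=(-1)^{|I\cap I'|}e_{I'}e_I,\qquad e_I^2=1\ \text{ if }4\text{ divides }|I|.$$

**(S2)** Every isometry $\varphi$ of $V$ induces an inner automorphism of $\operatorname{Spin}(V)$, because $\pm\varphi$ induce the same automorphism and one of them lies in $\operatorname{SO}(V)$. Using a reflection, we see that $e_I$ is conjugate to $-e_I$ when $I\neq\emptyset$. Such an $e_I$ therefore has trace $0$ on $S$.

**(S3)** For a plane $U$ with orthonormal basis $e,e'$, the preimage $\operatorname{Spin}(U)$ of $\operatorname{SO}(U)$ is the one-dimensional torus of elements
$$r(\lambda)=\frac{\lambda+\lambda^{-1}}2+\frac{\lambda-\lambda^{-1}}{2\sqrt{-1}}\,ee',\qquad\lambda\in F^\times.$$
The element $r(\lambda)$ has eigenvalues $\lambda^{\pm2}$ on $U$ and commutes with every vector of $U^\perp$. Also $r(-1)=-1$.

## 3. Quasitori that fix no primitive idempotent

Such quasitori exist. Let $\omega$ be a primitive cube root of unity. In Tits's model, consider simultaneous conjugation by $\operatorname{diag}(1,\omega,\omega^2)$, simultaneous conjugation by a cyclic permutation matrix, and $(x,y,z)\mapsto(x,\omega y,\omega^2z)$. These three maps commute, have order $3$, and preserve $1$ and $n$. They generate a quasitorus $C$ whose fixed space is $F1$.

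**Lemma 3.** *If a quasitorus $Q$ fixes no primitive idempotent, then $Q\cong\mathbb Z_3^3$, and each $J_g$ is a line spanned by an element with cube $1$.*

*Proof.* The subalgebra $J_0$ has no idempotents other than $0$ and $1$, so the minimal polynomial of each $x\in J_0$ has a single root. If $t(x)=0$, then $x$ is nilpotent and $t(x^2)=0$. Thus the trace form vanishes on the orthogonal complement of $1$ in $J_0$. It is also nondegenerate there, so $J_0=F1$.

Let $0\ne x\in J_g$ with $g\ne0$. The trace form pairs $J_g$ with $J_{-g}$, so there is $y\in J_{-g}$ with $xy=1$. Both $x$ and $y$ have trace $0$. On elements of trace $0$, (2) reads $x^3\equiv\frac12t(x^2)x$ modulo $F1$. Linearizing gives
$$x^2y+2x(xy)\equiv t(xy)x+\tfrac12t(x^2)y\pmod{F1}.$$
Suppose that $x^2=\lambda1$. This congruence gives $x+\frac\lambda2y\in F1$, and taking traces shows that $x+\frac\lambda2y=0$. Multiplying by $x$ gives $\frac32\lambda=0$. Hence $x=0$, a contradiction.

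So $x^2\notin F1$; that is, $x^2\ne0$ and $2g\ne0$. Therefore $t(x^2)=0$ and $x^3=n(x)1$. The same argument applied to $x^2$ shows that $x^4\ne0$. Hence $n(x)\ne0$ and $3g=0$. Since the cubic form $n$ has no nontrivial zero on $J_g$, this space is a line.

By (1), a product of nonzero homogeneous elements is nonzero. So the support is a group of order $27$ and exponent $3$. It equals $X(Q)$ because $Q$ acts faithfully. ∎

**Proposition 4.** *A quasitorus $Q$ that fixes no primitive idempotent is conjugate to $C$. It has $L_0=0$, and $\dim L_g=2$ for all $g\ne0$.*

*Proof.* By Lemma 3, an automorphism commuting with $Q$ acts on each line $J_g$ by a cube root of unity. So the centralizer $Z_G(Q)$ is finite, and its Lie algebra $L_0$ is zero.

Fix $g\ne0$, put $P=\ker g\cong\mathbb Z_3^2$, and choose $u\in Q\setminus P$. The fixed algebra
$$J^P=J_0\oplus J_g\oplus J_{2g}\cong F[x]/(x^3-1)$$
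is spanned by a frame $c_1,c_2,c_3$, which $u$ permutes cyclically. Hence $W_1,W_2,W_3$ are isomorphic $P$-modules. Each character of $P$ occurs three times in $J$, so it occurs exactly once in $V=V(c_1)=F(c_2-c_3)\oplus W_1$.

Thus $V$ is the orthogonal sum of a fixed line and four hyperbolic planes $V_h\oplus V_{-h}$, with $0\neq h\in X(P)$. Let $T$ be the four-dimensional torus generated by the spin groups of these planes. It consists of all elements of $\operatorname{Spin}(V)$ that preserve the nine weight lines. So $T$ contains $P$ and is the centralizer of $P$ in $\operatorname{Spin}(V)$.

The group $Z_G(P)$ permutes the frame transitively, and the stabilizer of $c_1$ in it is $T$. Therefore
$$Z_G(P)=T\cup Tu\cup Tu^2,\tag{4}$$
with identity component $T$. In particular $L_g\oplus L_{-g}=L^P=\operatorname{Lie}T$ has dimension $4$. The Killing form pairs the two summands, so each has dimension $2$.

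Now let $Q'$ be another such quasitorus, with corresponding $P'$ and $c_1'$. After conjugation, $c'_1=c_1$. Identify $X(P')$ with $X(P)$ by any isomorphism. The two decompositions of $V$ into a line and hyperbolic planes are matched by an isometry that respects weights. By (S2) we may therefore assume that $\pm P'=\pm P$ in $\operatorname{Spin}(V)$. Taking elements of odd order gives $P'=P$.

Since $Q'$ does not fix $c_1$, it contains an element $u'\in Tu$ by (4). The endomorphism $s\mapsto sus^{-1}u^{-1}$ of $T$ has its kernel in the finite group $Z_G(Q)$, so it is surjective. Hence $u'=sus^{-1}$ for some $s\in T$, and $Q'=\langle P,u'\rangle=sQs^{-1}$. ∎

## 4. Quasitori that fix a primitive idempotent

### 4.1. The groups $A$ and $B$

Fix a primitive idempotent $c$. Let $E=\mathbb F_2^3$, and label an orthonormal basis of $V=V(c)$ as $e_\infty$ and $e_w$, $w\in E$. For an affine function $f\colon E\to\mathbb F_2$ put $e_f=\prod_{f(w)=1}e_w$. The sets $\{f=1\}$ have size $0$, $4$ or $8$, and their pairwise intersections have even size. By (S1),
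$$B=\{\pm e_f: f\text{ affine}\}\cong\mathbb Z_2^5 .$$
Let $R=\operatorname{Spin}(Fe_0+Fe_\infty)$. Let $H$ be a complement to $\{\pm1\}$ in $\{\pm e_f:f\text{ linear}\}$, with elements $h_f=\pm e_f$. Put
$$A=R\times H\cong F^\times\times\mathbb Z_2^3 .$$
By (S2), the conjugacy classes of $A$ and $B$ do not depend on the basis.

**Weights of $B$.** By (S2), the trace of $B$ on $S$ is $\pm16$ at $\pm1$ and zero elsewhere. Hence:

> $(*)$ Each of the sixteen characters of $B$ that are nontrivial on $-1$ occurs once in $S$.

The vector $e_\infty$ is fixed. The vectors $e_w$ have the eight distinct nontrivial weights $\pm e_f\mapsto(-1)^{f(w)}$, and so do the $e_\infty\wedge e_w$. The weight of $e_w\wedge e_{w'}$ determines, and is determined by, $w+w'$. This gives seven nontrivial weights of multiplicity $4$, which differ from the previous eight (take $f=1$). By (3), the types are $1^{24}3^1$ on $J$ and $1^{24}4^7$ on $L$, and $L_0=0$.

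**Weights of $A$.** Identify $X(A)$ with $\mathbb Z\times E$ by
$$(k,w)\colon\ r(\lambda)h_f\longmapsto\lambda^k(-1)^{f(w)}.$$
The weights on $V$ are $(\pm2,0)$ and the $(0,w)$ with $w\ne0$. By (S2) and (S3), the trace of $r(\lambda)h_f$ on $S$ is $8(\lambda+\lambda^{-1})$ if $f=0$, and zero otherwise. So the weights on $S$ are the sixteen characters $(\pm1,w)$. By (3), the multiplicities of $(k,w)$ are as follows.

$$\begin{array}{l|ccccc}
 & k=-2&-1&0&1&2\\ \hline
J,\ w=0 &1&1&2&1&1\\
J,\ \text{each } w\ne0&0&1&1&1&0\\ \hline
L,\ w=0&0&1&1&1&0\\
L,\ \text{each } w\ne0&1&1&3&1&1
\end{array}\tag{5}$$

Fix $0\neq\epsilon\in E$ and define
$$A_m=\ker(m,0)\quad(m\ge1),\qquad A'_m=\ker(m,\epsilon)\quad(m\ge2\text{ even}).$$
Their character groups are the quotients of $\mathbb Z\times E$ by $(m,0)$ and $(m,\epsilon)$, namely $\mathbb Z_m\times\mathbb Z_2^3$ and $\mathbb Z_{2m}\times\mathbb Z_2^2$.

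### 4.2. The parity count

Call a finite subset $Y$ of an $\mathbb F_2$-vector space *balanced* if $\sum_{y\in Y}f(y)f'(y)=0$ in $\mathbb F_2$ for all affine functions $f,f'$. An affine subspace of dimension at least $3$ is balanced, because the equations $f=f'=1$ have an even number of solutions in it.

**Lemma 5.** *A nonempty balanced set with at most ten points is a three-dimensional affine subspace.*

*Proof.* Let $Y$ be nonempty and balanced, with affine span of dimension $d$. The affine functions form a totally isotropic subspace of dimension $d+1$ in $\mathbb F_2^Y$. Therefore
$$2(d+1)\le|Y|\le2^d,$$
which forces $d\ge3$ and $|Y|\ge8$. If $|Y|\le10$, then $(d,|Y|)$ is $(3,8)$ or $(4,10)$. In the second case, the complement of $Y$ in its affine span would be a balanced set with six points, which we have just excluded. ∎

**Proposition 6.** *A nontoral quasitorus $Q$ that fixes a primitive idempotent is conjugate to $B$, $A$, some $A_m$ or some $A'_m$.*

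*Proof.* Let $X_2=\{g\in X(Q):2g=0\}$, a vector space over $\mathbb F_2$. For a primitive idempotent $c$ fixed by $Q$, put
$$D=\{g\in X_2:\dim V(c)_g\text{ is odd}\}.$$
Choose $c$ so that $|D|$ is minimal, and write $V=V(c)$.

If $2g\ne0$, then $V_g\oplus V_{-g}$ is an orthogonal sum of $Q$-stable hyperbolic planes. If $2g=0$, then $V_g$ has an orthonormal basis, whose vectors we group in pairs with at most one left over. So $V$ is the orthogonal sum of

- planes on which $Q$ acts with determinant $1$, and
- lines $Fv_g$ for $g\in D$, where $v_g$ has weight $g$ and $q(v_g)=1$.

In particular $|D|$ is odd and at most $9$.

For $u\in Q$ let $I(u)=\{g\in D:g(u)=-1\}$. This set has even size, since $u$ has determinant $1$ on $V$. By (S1) and (S3),
$$u=\pm\, r\prod_{g\in I(u)}v_g,\tag{6}$$
where $r$ lies in the torus generated by the spin groups of the planes. That torus commutes with every $v_g$. Since $Q$ is abelian, (S1) shows that $|I(u)\cap I(u')|$ is even for all $u,u'\in Q$.

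We have $Q=\operatorname{Hom}(X(Q),F^\times)$, and $F^\times$ is divisible. So every linear function $f$ on $X_2$ satisfies $(-1)^{f(g)}=g(u)$ for some $u\in Q$. Hence $\sum_{g\in D}f(g)f'(g)=0$ for all linear $f,f'$. Taking $f=f'$ also gives $\sum_{g\in D}f(g)=0$.

Let $Y$ be the symmetric difference of $D$ and $\{0\}$. Passing from $D$ to $Y$ leaves these sums unchanged and makes the cardinality even. So $Y$ is balanced, and $|Y|\le10$. If $Y$ were empty, then $D=\{0\}$, and $Q$ would be toral by (6). By Lemma 5, $Y$ is therefore a three-dimensional affine subspace.

*Case 1: $0\notin Y$.* Then $D=Y\cup\{0\}$ has nine elements, and there are no planes. Identify $Y$ affinely with $E$. Take the $v_g$ with $g\in Y$ as the vectors $e_w$, and $v_0$ as $e_\infty$. Since $0\notin Y$, the linear functions on $X_2$ restrict to all the affine functions on $Y$. So (6) gives $\pm Q=B$.

Suppose that $Q\ne B$. Then $Q$ is the kernel of a character of $B$ that is nontrivial on $-1$. By $(*)$, it fixes a nonzero vector of $S(c)$. It also fixes $e_\infty$, and hence each member of a frame $c_1=c,c_2,c_3$. As $S(c)=W_2\oplus W_3$, we may assume that $Q$ fixes a nonzero vector of $W_2$. Then the zero weight has multiplicity at least $2$ in $V(c_2)=F(c_1-c_3)\oplus W_2$. So $V(c_2)$ has fewer than nine distinct weights, contradicting the choice of $c$. Hence $Q=B$.

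*Case 2: $0\in Y$.* Identify $Y$ linearly with $E$. Then $D=E\setminus\{0\}$, and there is one plane. Put $e_w=v_w$ for $w\ne0$, and let $e_0,e_\infty$ be an orthonormal basis of the plane. Now (6) gives $Q\subset A$ and $QR=A$.

The annihilator of $Q$ in $X(A)=\mathbb Z\times E$ thus meets $0\times E$ trivially, and so embeds in $\mathbb Z$. Hence either $Q=A$, or $Q=\ker(m,w)$ with $m\ge1$. It remains to normalize $w$ when $w\neq0$. By (S2), we may apply any isometry of $V$ that normalizes $A$.

- Let $m$ be odd. The reflection negating $e_w$ fixes $R$ pointwise and sends $h_f$ to $(-1)^{f(w)}h_f$. It takes the character $(m,w)$ to $(m,w+mw)=(m,0)$. So $Q$ is conjugate to $A_m$.
- Let $m$ be even. Then $(m,w)$ takes the value $(-1)^{f(w)}$ on both of $\pm e_f$. Permute the basis vectors indexed by $E$ by an element of $\operatorname{GL}(E)$ sending $w$ to $\epsilon$. This fixes $R$ pointwise, normalizes $A$, and takes $(m,w)$ to $(m,\epsilon)$. So $Q$ is conjugate to $A'_m$. ∎

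## 5. Proofs of the theorems

**The types.** The types and the values of $\dim L_0$ for $C$, $B$ and $A$ were found in Lemma 3, Proposition 4 and §4.1. For $\ker(m,w)$, add the entries of (5) over each coset of $\langle(m,w)\rangle$.

- For $A_m$, add the entries in each row whose values of $k$ agree modulo $m$. This gives the rows $A_1,\dots,A_4$ of the table.
- For $A'_2$, the rows $w$ and $w+\epsilon$ merge. The pair $\{0,\epsilon\}$ gives dimensions $2,3,2,2$ on $J$ and $3,3,2,2$ on $L$, with the zero weight listed first. Each of the other three pairs gives $1,1,2,2$ on $J$ and $5,5,2,2$ on $L$.
- For $A'_4$, the only identifications are $(-2,w)\sim(2,w+\epsilon)$. They merge no components of $J$, and six pairs of lines in $L$.
- For $m\ge5$ nothing merges, so $A_m$ and $A'_m$ have the same weight spaces as $A$.

**Proof of Theorem 1.** By Propositions 4 and 6, every nontoral quasitorus is conjugate to a listed group. Each listed group has $\dim L_0\le3$. It is therefore nontoral, since a toral group fixes the four-dimensional Lie algebra of a maximal torus. The listed groups are distinguished by their orders and their numbers of involutions.

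Every quasitorus is thus conjugate into a maximal torus, $A$, $B$ or $C$. None of these four is conjugate into another, as one sees from nontorality, dimension, and the numbers of elements of orders $2$ and $3$. A closed subgroup is never conjugate to a proper subgroup of itself. So all four are maximal. ∎

**Proof of Theorem 2.** Let $\Gamma$ be the grading of $J$ or $L$ defined by $Q$. Let $\operatorname{Diag}\Gamma\supset Q$ be the quasitorus of all automorphisms that are scalar on each component. It has the same weight spaces as $Q$, and its character group is the universal group of $\Gamma$. It follows from the definitions that two gradings are equivalent exactly when these groups are conjugate, and that $\Gamma$ is fine exactly when $\operatorname{Diag}\Gamma$ is maximal. Theorem 1 therefore gives the four fine gradings.

Torality is invariant under equivalence. Indeed, if $Q$ lies in a maximal torus $T$, then $T$ preserves the components of $\Gamma$, so $\operatorname{Diag}\Gamma\subset Z_G(T)=T$.

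By Theorem 1 and the computation of types, every nontoral grading is equivalent to one in the table. The eight types on $J$ are distinct, and so are the nine on $L$. The listed gradings are therefore pairwise inequivalent.

Finally, let $Q$ be one of these eight or nine groups. Then $\operatorname{Diag}\Gamma$ is a nontoral quasitorus that contains $Q$ and gives the same type. If $Q=A$, it equals $Q$ by maximality. Each other type comes from just one conjugacy class in Theorem 1, so again $\operatorname{Diag}\Gamma=Q$. The universal groups are thus as stated. ∎

## 6. Comparison with the lists of Draper and Martín

References in this section are to the March 2007 preprint of [DM]; I have not compared the journal version on these points.

The items I, II, II.1, II.2, II.3, II.4 and III of its Theorem 5 correspond to $C$, $A$, $A_1$, $A_2$, the $A_m$ with $m>2$, the $A'_m$, and $B$. The remaining item II.5 is isomorphic to $F^\times\times\mathbb Z_2^2$. It is toral by Theorem 1 and should be omitted.

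The explicit gradings of [DM, §3.3] use the action of $G_2\times\operatorname{SO}_3$ on $J=H_3(\mathbb O)$. Let $\Delta=\langle\delta_1,\delta_2,\delta_3\rangle\subset G_2$ define the standard $\mathbb Z_2^3$-grading of the octonions $\mathbb O$. Each nontrivial character of $\Delta$ occurs once in the space $\mathbb O'$ of octonions of trace zero. So $\Delta$ has no invariants in $\mathbb O'$ or in $\operatorname{Der}\mathbb O\subset\Lambda^2\mathbb O'$. Tits's decomposition
$$L=\operatorname{Der}\mathbb O\oplus\mathfrak{so}_3\oplus(\mathbb O'\otimes F^5)$$
[S, p. 122] then gives $\dim L^\Delta=3$.

Every quasitorus containing $\Delta$ is therefore nontoral, and Theorem 1 identifies it by its isomorphism type. Thus $\Delta\times\operatorname{SO}_2$, $\Delta\times\mathbb Z_2^2$ and $\Delta\times\mathbb Z_m$ are conjugate to $A$, $B$ and $A_m$. Together with $C$, this identifies seven of the eight gradings in [DM, Theorem 3].

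The eighth, displayed at the end of [DM, §3.3] with type $2^{12}3^1$, is defined by $\langle\delta_1,\delta_2,\rho\rangle$. There $\delta_1,\delta_2$ lie in a torus of $G_2$, and $\rho\in\operatorname{SO}_2$ has order $4$, so this group is toral. It should be replaced by $\langle\delta_1,\delta_2,\delta_3\rho\rangle$. That group meets every connected component of $\Delta\times\operatorname{SO}_2$, so it is conjugate to $A'_2$ by the argument of Case 2. Its type on $J$ is $1^62^93^1$. The counts of eight and nine are unaffected.
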